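# Hankel representation of spin-operator matrix elements in inhomogeneous XX spin chains and its applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the spin-1/2 XX chain with arbitrary couplings and fields, the matrix element of $S_j^-$ between eigenstates with $n+1$ and $n$ excitations is known to be a determinant of order $n+1$, with a different matrix for each site. We show that, for both open and periodic chains, the matrix elements at all $N$ sites are explicit products times the leading principal minors of a single Hankel matrix. This has three consequences. (i) All $N$ matrix elements, and hence any collective one, follow from one-particle data in $O(N\log^2N)$ arithmetic operations, whereas the known formula has cubic cost at finite filling. (ii) In every open chain the matrix elements obey a sharp spatial selection rule. They also fall into families whose intensity ratios are products of energy differences, independent of the coupling to the probe. (iii) A many-body Sturm theorem holds: for almost every chain with positive hoppings, the number of sign changes of the matrix element along the chain depends only on the quantum numbers of the two states. For $S_l^+S_{l'}^-$ we obtain a determinant whose order does not depend on $n$. On the homogeneous ring it reduces to a product times a Toeplitz determinant.

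## I. Introduction

The XX chain has been a standard solvable model since Lieb, Schultz, and Mattis mapped it onto free fermions [1]. The mapping gives the spectrum at once. Matrix elements of the transverse spin are harder, because a local spin carries a string of fermion operators. These spin-operator matrix elements (SOMEs) govern the nonlinear response [2] and the superradiance [3] of molecular aggregates, and they appear whenever a cavity mode or a central spin is coupled to the chain [4].

For the homogeneous ring, the SOME of $S_j^-$ is a product of Cauchy type [3–7]. Product formulas are also known for homogeneous Ising and XY chains [8,9], and exact form factors were recently obtained for a Kramers–Wannier interface [10]. For arbitrary couplings and fields, the most general result we know of is due to Wu [4], who wrote the SOMEs of $S_j^-$ and $S_l^+S_{l'}^-$ as determinants of order $n+1$. That formula treats each site separately. Collective operators then require a sum of $N$ determinants, for which Ref. [4] noted that no general formula was available. The formula also does not show where a matrix element vanishes or how its sign varies.

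In this work we remove these limitations for $S_j^-$. Wu's formula uses only the orthonormality of the orbitals. We also use the three-term recurrence that they satisfy, which relates the chain to orthogonal polynomials (see, e.g., Ref. [11]). The whole dependence on the site then reduces to the order of a minor of one Hankel matrix, Eqs. (11) and (17).

Several of our tools are classical: Christoffel and Uvarov transformations [12], a generalized Cauchy identity [13], and the fast Euclidean algorithm [14]. We derive the determinant identities in the form needed. The closest precedents for our nodal theorem are the results of Krein and Adler [15] and of García-Ferrero and Gómez-Ullate [16] on zeros of Wronskians of Schrödinger eigenfunctions. To our knowledge, the Hankel representation of the SOMEs and its consequences are new.

Section II introduces the model and recalls the known formula. Section III derives the new representations. Section IV applies them to fast evaluation, selection rules, and nodal counts. Section V concludes, and four appendices contain the longer derivations.

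## II. The model and its spin-operator matrix elements

### A. The inhomogeneous XX chain

We consider

$$H=-\sum_{l=1}^N t_l\,(S_l^+S_{l+1}^-+S_l^-S_{l+1}^+)+\sum_{l=1}^N v_l\,S_l^+S_l^- ,\tag{1}$$

with real parameters. In the notation of Ref. [4], $t_l=-J_l/2$ and $v_l=-h_l$. The open chain has $t_N=0$ and all other $t_l\ne0$. The ring has $N\ge3$ and all $t_l\neq0$, and its parameters are extended periodically to all integers $l$.

We put $S_j^-=c_jT_j$, with $T_j=\prod_{l<j}(1-2c_l^\dagger c_l)$. The Hamiltonian then has an eigenbasis of Slater determinants $|\eta\rangle=\xi^\dagger_{\eta_1}\xi^\dagger_{\eta_2}\cdots|0\rangle$, where $\eta_1<\eta_2<\cdots$ and $\xi_k^\dagger=\sum_l\psi_k(l)c_l^\dagger$. The orthonormal orbitals solve

$$-t_{l-1}f(l-1)+v_lf(l)-t_lf(l+1)=Ef(l).\tag{2}$$

For the open chain, $f(0)=f(N+1)=0$. The levels $E_1<\dots<E_N$ are simple, and we take real orbitals with $u_k\equiv\psi_k(1)>0$.

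For the ring, the sector with $n$ fermions has $f(l+N)=(-1)^{n-1}f(l)$. A periodic and an antiperiodic solution never have the same energy, because the transfer matrix over one period has determinant one.

The solution of Eq. (2) with $f(0)=0$ and $f(1)=1$ is $f(l+1)=p_l(E)$. Here $p_l$ is a polynomial of degree $l$ with leading coefficient $(-1)^l/\tau_l$, where $\tau_l=t_1\cdots t_l$ and $\tau_0=1$. We define

$$\kappa_j=\prod_{l=0}^{j-1}\tau_l\prod_{l=0}^{j-2}\tau_l=\prod_{l=1}^{j-1}t_l^{\,2(j-l)-1}.\tag{3}$$

For a set $K$ of modes, let $\Pi_K(x)=\prod_{k\in K}(x-E_k)$ and $\Delta(K)=\prod_{k<k'}(E_{k'}-E_k)$, with $k,k'\in K$. For a linear functional $\mathcal L$ on polynomials, let

$$\mathcal H_m[\mathcal L]=\det\big(\mathcal L[x^{i+i'}]\big)_{0\le i,i'<m},\qquad \mathcal H_0=1.\tag{4}$$

This determinant is unchanged if the monomials labeling its rows or columns are replaced by monic polynomials of the same degrees.

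### B. Known results

Let $|\eta\rangle$ and $|\chi\rangle$ have $n+1$ and $n$ excitations, with orbitals $\psi_a$ and $\phi_b$. The local and collective SOMEs are

$$F_j=\langle\chi|S_j^-|\eta\rangle,\qquad F(g)=\sum_{j=1}^Ng_jF_j .\tag{5}$$

The state $S_j^+|\chi\rangle$ is the Slater determinant of the site orbital $\delta_j$ and of the $\phi_b$ with their signs reversed on the sites $l<j$. Its overlap with $|\eta\rangle$ is Wu's formula [4],

$$F_j=\det\big[\,\psi_a(j)\,\big|\,\mathcal A_{ab}\,\big]_{a\in\eta,\,b\in\chi},\qquad \mathcal A_{ab}=\Big(\sum_{l=j}^N-\sum_{l=1}^{j-1}\Big)\psi_a(l)\phi_b^*(l).\tag{6}$$

Evaluating Eq. (6) at all sites by elimination costs $O(Nn^3)$ operations. Rank-one updating from site to site lowers this to $O(Nn^2)$, which is still cubic in $N$ at finite filling.

## III. Evaluation of the matrix elements: Hankel approach

### A. The open chain

Both states are now built from the same orbitals $\psi_k$. Define

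$$C=\eta\cap\chi,\qquad A=\eta\setminus C,\qquad B=\chi\setminus C,\qquad D=A\cup B,\qquad r=|A|=|B|+1 .\tag{7}$$

The modes in $C$ are spectators of the transition, and the $2r-1$ modes in $D$ change their occupation. Put $\sigma_k=-1$ for $k\in C$ and $\sigma_k=1$ otherwise. Moving the spectators to the end of both Slater determinants gives the sign

$$\epsilon=(-1)^{\#\{(d,c)\in D\times C\,:\ d>c\}} .$$

Let $X_K$ be the matrix $\psi_k(l)$ with $k\in K$ and $l<j$, and let $x_K$ be the column $\psi_k(j)$. Since $\mathcal A_{ab}=\delta_{ab}-2\sum_{l<j}\psi_a(l)\psi_b(l)$, Eq. (6) is the Schur complement of the last identity block in

$$\epsilon F_j=\det\begin{pmatrix}x_A&0&0&X_A\\ x_C&0&I&X_C\\ 0&2X_B^T&2X_C^T&I\end{pmatrix}.$$

We eliminate the other identity block instead, and then move the first column to the end. This gives

$$\epsilon F_j=(-1)^{r+j}\,2^{r-1}\det\begin{pmatrix}0&\Psi_A\\ X_B^T&G\end{pmatrix},\tag{8}$$

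where $\Psi_A=(X_A\,|\,x_A)$, and $G$ is the $(j-1)\times j$ matrix

$$G_{ll'}=\delta_{ll'}-2\sum_{c\in C}\psi_c(l)\psi_c(l')=\sum_{k=1}^N\sigma_ku_k^2\,p_{l-1}(E_k)\,p_{l'-1}(E_k).\tag{9}$$

If $j<r$, the first $r$ rows in Eq. (8) are linearly dependent, so $F_j=0$.

Let $j\ge r$. The last $j$ columns are labeled by $p_0,\dots,p_{j-1}$, and the last $j-1$ rows by $p_0,\dots,p_{j-2}$. We replace these by the monic families

$$\text{columns: }\ 1,\dots,x^{r-1},\ \Pi_A,\dots,x^{j-r-1}\Pi_A;\qquad \text{rows: }\ 1,\dots,x^{r-2},\ \Pi_B,\dots,x^{j-r-1}\Pi_B .$$

The leading coefficients of the $p_l$ contribute the factor $(-1)^{j-1}/\kappa_j$. Multiples of $\Pi_A$ vanish on $A$ and multiples of $\Pi_B$ vanish on $B$, so the matrix becomes

$$\begin{pmatrix}0&V_A&0\\ V_B^T&*&*\\ 0&*&\mathsf H\end{pmatrix}.$$

Here $V_K=(u_kE_k^i)_{k\in K,\,0\le i<|K|}$ has determinant $\Delta(K)\prod_{k\in K}u_k$. The block $\mathsf H$ is the Hankel matrix of order $j-r$ of the functional

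$$\mathcal L[q]=\sum_{k\notin D}\nu_k\,q(E_k),\qquad \nu_k=\sigma_k\,u_k^2\prod_{d\in D}(E_k-E_d).\tag{10}$$

Exchanging the first two block columns costs $(-1)^{r(r-1)}=1$, and the determinant then factorizes. We obtain

$$\boxed{\;F_j=\epsilon\,(-2)^{r-1}\,\Delta(A)\,\Delta(B)\prod_{d\in D}u_d\;\frac{\mathcal H_{j-r}[\mathcal L]}{\kappa_j}\quad(j\ge r),\qquad F_j=0\quad(j<r).\;}\tag{11}$$

Equation (11) is our first main result. It holds for every open chain and every pair of Slater eigenstates, and the functional $\mathcal L$ does not depend on $j$. The Cauchy–Binet formula expands the minors in pure products,

$$\mathcal H_m[\mathcal L]=\sum_{K\cap D=\emptyset,\ |K|=m}\Delta(K)^2\prod_{k\in K}\nu_k .\tag{12}$$

As an example, take $N=3$, $t_1=t_2=1$, $v_l=0$, $\eta=\{1,3\}$, and $\chi=\{1\}$. Then $\nu_1=-\nu_2=1/\sqrt2$, and Eq. (11) gives $(F_1,F_2,F_3)=(-\tfrac12,0,\tfrac12)$. This agrees with a direct evaluation in the spin basis.

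### B. The periodic chain

Let $f_1,\dots,f_{2n+1}$ denote the functions $\psi_a$ followed by the functions $\phi_b^*$. All of them solve Eq. (2) on the integers. Put

$$\Omega=\prod_{a\in\eta,\,b\in\chi}(E_a-E_b)\neq0 .$$

The product $\psi_a\phi_b^*$ is antiperiodic, so $\mathcal A_{ab}=\sum_{l=j}^{j+N-1}\psi_a(l)\phi_b^*(l)$. By Eq. (2),

$$(E_a-E_b)\,\psi_a(l)\phi_b^*(l)=\omega_l-\omega_{l+1},\qquad \omega_l=t_{l-1}\big[\psi_a(l)\phi_b^*(l-1)-\psi_a(l-1)\phi_b^*(l)\big].$$

The sum telescopes to $\omega_j-\omega_{j+N}=2\omega_j$. With $x_c=f_c(j)$ and $y_c=t_{j-1}f_c(j-1)$, Eq. (6) becomes

$$F_j=2^n\det\Big[\,x_a\,\Big|\,\frac{x_ay_b-y_ax_b}{E_a-E_b}\,\Big].\tag{13}$$

Appendix A converts this into a Casoratian on the $2n+1$ sites centered at $j$:

$$F_j=\frac{2^n}{\Omega}\prod_{s=1}^n(t_{j-s}\,t_{j+s-1})^{n+1-s}\;W_j,\qquad W_j=\det\big[f_c(j+s)\big]_{\substack{1\le c\le 2n+1\\ -n\le s\le n}} .\tag{14}$$

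The right-hand side has period $N$, and we use it to define $F_j$ for all $j$. On the homogeneous ring with plane waves, $W_j$ is a Vandermonde determinant, and Eq. (14) reduces to the product formula of Refs. [3,4].

To reach the Hankel form, divide the $f_c$ into the set $Z_0$ of those with $f_c(0)=0$ and the set $Z_1$ of the others. Put $\zeta=|Z_1|$. If both orbitals of a degenerate level are occupied, we first rotate them so that one vanishes at site $0$. A rotation of determinant one does not change the state. The energies within each of $Z_0$ and $Z_1$ are then distinct, and we order each set by energy. Let $\epsilon'$ be the sign of the permutation that takes $(f_1,\dots,f_{2n+1})$ to $(Z_0,Z_1)$.

Let $\mathsf h$ be the semi-infinite tridiagonal matrix defined by Eq. (2) on the sites $l\ge1$, and let

$$\mathcal M[q]=q(\mathsf h)_{11},\qquad M(z)=\sum_{i\ge0}\mathcal M[x^i]\,z^{-i-1}.\tag{15}$$

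Let $R$ be the polynomial of degree less than $\zeta$ with $R(E_c)=f_c(1)/[t_Nf_c(0)]$ for $c\in Z_1$. Writing $[z^{-1}]$ for the coefficient of $z^{-1}$ in the expansion at infinity, define

$$\mathcal L[q]=[z^{-1}]\ q(z)\,\frac{\Pi_{Z_0}(z)\,\big[M(z)+R(z)\big]}{\Pi_{Z_1}(z)} .\tag{16}$$

Appendix B shows that, for all $j\ge n+1$,

$$\boxed{\;F_j=\Gamma\,\frac{\mathcal H_{j-n-1+\zeta}[\mathcal L]}{\kappa_j},\;}\tag{17}$$

with the nonzero, site-independent constant

$$\Gamma=\epsilon'(-1)^{\zeta(\zeta-1)/2}\,\frac{(-2)^n}{\Omega}\,\Delta(Z_0)\Delta(Z_1)\prod_{c\in Z_0}f_c(1)\prod_{c\in Z_1}t_Nf_c(0).\tag{18}$$

Equation (17) is our second main result. The values $j=n+1,\dots,n+N$ cover the whole ring, and no genericity assumption is needed.

### C. Two-spin matrix elements

Now let both states have $n$ excitations and be built from the same orbital basis, with either boundary condition. We keep the definitions of $A,B,C,D,\sigma_k$, and $\epsilon$, but now $|A|=|B|=r$. For $w=l'-l>0$, consider

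$$\bar F_{ll'}=\langle\chi|S_l^+S_{l'}^-|\eta\rangle=-\Big\langle\chi\Big|\,c_{l'}\prod_{l<m<l'}(1-2c_m^\dagger c_m)\;c_l^\dagger\,\Big|\eta\Big\rangle .$$

Let $X_K$ now contain the sites strictly between $l$ and $l'$. Let $x_K$ and $y_K$ be the columns $\psi_k(l')$ and $\psi_k(l)$. Bordering the overlap determinant as before, we have

$$\epsilon\bar F_{ll'}=-\frac12\det\begin{pmatrix}0&2y_B^\dagger&2y_C^\dagger&0\\ x_A&0&0&X_A\\ x_C&0&I&X_C\\ 0&2X_B^\dagger&2X_C^\dagger&I\end{pmatrix}.$$

We eliminate the spectator block, move the first column to the end, and move the first row below the rows of $A$. The result is

$$\bar F_{ll'}=\epsilon\,(-1)^w\,2^{r-1}\det\begin{pmatrix}0&\psi_a(m')\\ \psi_b^*(m)&G_{mm'}\end{pmatrix},\tag{19}$$

where $a\in A$, $b\in B$, $l\le m<l'$, $l<m'\le l'$, and $G_{mm'}=\sum_k\sigma_k\psi_k^*(m)\psi_k(m')$. The order of this determinant is $w+r$, whatever the value of $n$. It vanishes for $r>w$, since its first $r$ rows are then dependent.

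On the homogeneous ring, $\psi_k(m)=z_k^m/\sqrt N$ with $|z_k|=1$. The columns are then labeled by powers of $z$ and the rows by powers of $z^*$, so the change of basis of Sec. III A applies again. Exchanging the block columns now costs $(-1)^r$. For $r\le w$ we find

$$\bar F_{ll'}=\epsilon\,(-1)^{w-r}\frac{2^{r-1}}{N^r}\prod_{a\in A}z_a^{l+1}\prod_{b\in B}z_b^{-l}\prod_{a<a'}(z_{a'}-z_a)\prod_{b<b'}(z_{b'}^*-z_b^*)\ \det(\gamma_{i'-i})_{0\le i,i'<w-r},\tag{20}$$

$$\gamma_i=\frac1N\sum_k\sigma_k\,z_k^{i+1}\prod_{a\in A}(z_k-z_a)\prod_{b\in B}(z_k^*-z_b^*).$$

For $r=0$ this is the familiar Toeplitz determinant for a correlation function [1]. Equation (20) extends it to all off-diagonal elements, and is a pure product when $r=w$.

## IV. Applications

### A. Evaluation in almost linear time

The input for one transition has size $O(N)$. It consists of the parameters of the chain, the one-particle energies, and the boundary values $u_k$ (open chain) or $f_c(0),f_c(1)$ (ring).

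Equations (11) and (17) involve only the first $O(N)$ leading minors of one Hankel matrix. All of these can be read off from a single continued fraction. Appendix C shows that this gives the following bound.

*For any open or periodic XX chain and any two Slater eigenstates, all of $F_1,\dots,F_N$, and hence $F(g)$ for any profile $g$, can be computed in $O(N\log^2N)$ arithmetic operations.*

The bound is uniform in $n$, and the algorithm also works when some minors vanish. It is optimal up to the logarithmic factor, because there are $N$ outputs. It counts exact operations and makes no claim about floating-point stability.

### B. Selection rules and intensity ratios

For the open chain, $\mathcal L$ is supported on $N-2r+1$ points, each with nonzero weight. By Eq. (12), $\mathcal H_m=0$ for $m>N-2r+1$. For $m=0$ and $m=N-2r+1$, the minor is a single nonzero product. Hence, in every open chain,

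$$F_j=0\ \text{ unless }\ r\le j\le N+1-r,\qquad F_r\ne0,\qquad F_{N+1-r}\neq0 .\tag{21}$$

A probe confined to the $j$ outermost spins therefore cannot drive a transition with $r>j$. The $j$th spin drives every transition with $r=j$.

On the ring, too, no transition is forbidden at all sites. If all $F_j$ vanished, Eq. (17) would give $\mathcal H_m[\mathcal L]=0$ for all large $m$. The series in Eq. (16) would then be rational (Appendix C), and so would $M(z)$. This is impossible, because $\mathcal M$ is positive definite and all its Hankel minors are nonzero.

Equation (11) also contains a crossing relation. The division of $D$ into absorbed and emitted modes enters only through $\Delta(A)\Delta(B)$, which does not depend on $j$. For any profile $g$, therefore,

$$F(g)=\Delta(A)\,\Delta(B)\,\Phi_{C,D}(g),\qquad \Phi_{C,D}(g)=\epsilon\,(-2)^{r-1}\prod_{d\in D}u_d\sum_{j=r}^{N+1-r}\frac{g_j\,\mathcal H_{j-r}[\mathcal L]}{\kappa_j}.\tag{22}$$

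The $\binom{2r-1}{r}$ transitions with the same $C$ and $D$ are thus all allowed or all forbidden. When they are allowed, their relative intensities are $\Delta(A)^2\Delta(B)^2$.

For example, consider the transitions between one- and two-exciton states that involve three distinct modes $a,b,c$. In any open aggregate, with any disorder and at any optical wavelength,

$$I_{ab\to c}:I_{bc\to a}:I_{ca\to b}=(E_a-E_b)^2:(E_b-E_c)^2:(E_c-E_a)^2,\tag{23}$$

where $I=|F(g)|^2$.

The operator $\sum_jg_jS_j^-$ has $\binom{2N}{N+1}$ entries between adjacent sectors, but there are only $(3^N-1)/2$ pairs $(C,D)$. Tabulating all $\Phi_{C,D}$ and all $\Delta(K)$ costs $O(3^NN\log^2N)$ operations, which is exponentially smaller than the number of entries. Each entry then takes two multiplications. The complete collective operator of an open chain is therefore obtained with $2+o(1)$ arithmetic operations per entry.

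### C. Nodes of the transition amplitude

In this subsection all nonzero $t_l$ are positive, as in a J-aggregate, and the orbitals are real. Then $\kappa_j>0$, so $F_j$ has the sign of a Hankel minor up to a common factor. Let $\mathcal S$ be the number of sign changes of $F_j$, with zeros omitted. On the ring we count cyclically.

Let $\iota_m$ be the number of negative eigenvalues of the leading $m\times m$ block of a real symmetric matrix, and let $\mathcal H_m$ be the determinant of that block. Eigenvalue interlacing gives $\iota_{m+1}-\iota_m\in\{0,1\}$. Also, $\operatorname{sgn}\mathcal H_m=(-1)^{\iota_m}$ whenever $\mathcal H_m\neq0$. Every sign change of the minors therefore requires an increase of $\iota_m$. If no minor vanishes, sign changes and increases correspond one to one.

#### 1. Open chain

The Hankel matrix of order $N-2r+1$ equals $V^T\operatorname{diag}(\nu_k)V$, where $V$ is an invertible Vandermonde matrix. Its number of negative eigenvalues is thus the number of negative weights in Eq. (10):

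$$\mathcal N=\#\Big\{k\notin D:\ \sigma_k\,(-1)^{\#\{d\in D\,:\,d>k\}}=-1\Big\}.\tag{24}$$

We conclude that *$\mathcal S\le\mathcal N$ for every open chain, with equality whenever $F_j\neq0$ for all $r\le j\le N+1-r$.*

The last condition holds for Lebesgue-almost every chain. Indeed, $F_j$ is real analytic in the parameters. By Eq. (12), $\mathcal H_{j-r}$ is a nonzero homogeneous polynomial in the $u_k^2$. Any distinct energies and any positive weights $u_k^2$ of sum one belong to some chain [17], so $F_j$ is not identically zero.

For $n=0$, Eq. (24) is Sturm's theorem that the $a$th orbital has $a-1$ nodes. For $C=\emptyset$, it is the lattice counterpart of the alternating sum found for Wronskians in Ref. [16].

Equation (24) identifies the transitions that disorder cannot extinguish. We have $\mathcal N=0$ exactly when

$$C=\{k\notin D:\ \text{an odd number of elements of }D\text{ exceed }k\}.\tag{25}$$

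In that case all $\nu_k$ are positive, and the $F_j$ with $r\le j\le N+1-r$ are nonzero and have a common sign. Hence $F(g)\neq0$ for every chain and every positive profile $g$. For any other transition, $F_j$ takes both signs in almost every chain, and some positive profile gives $F(g)=0$. There are exactly $\sum_r\binom N{2r-1}\binom{2r-1}r$ transitions of the first kind. They include the steps between the ground states of adjacent sectors.

More generally, place the monomers at positions $\varrho_1<\dots<\varrho_N$. Choose a polynomial $P$ of degree $\mathcal S$ with one root at each sign change of $F_j$. The terms of $\sum_jP(\varrho_j)F_j$ then have a common sign and are not all zero. In every open chain, therefore, at least one multipole moment $\sum_j\varrho_j^{\,s}F_j$ with $s\le\mathcal N$ is nonzero.

#### 2. Periodic chain

The infinite periodic extension of Eq. (2) has $N$ bands. Their edges are the periodic and antiperiodic levels [17]. Give each level a label $\beta\in\{0,\dots,N\}$, equal to the number of bands below it. On the homogeneous ring, $\pi\beta/N$ is the modulus of the wave number.

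Let $\beta_1\le\dots\le\beta_{2n+1}$ be the labels of all the orbitals occupied in $\eta$ and in $\chi$, and put

$$\mathcal N=\beta_1-\beta_2+\beta_3-\dots+\beta_{2n+1}.\tag{26}$$

Appendix D shows that *$\mathcal S\le\mathcal N$ for every ring, with equality whenever no $F_j$ vanishes, which is the case for almost every ring.* Disorder destroys momentum conservation, but this alternating sum of momentum labels still fixes the number of nodes.

## V. Conclusions

We have shown that the matrix elements of $S_j^-$ between two Slater eigenstates of an arbitrary XX chain are, up to explicit products, successive minors of one Hankel matrix. The representation lowers the cost of a collective matrix element at finite filling from cubic to almost linear. It also yields exact statements for chains with no spatial symmetry: the support rule (21), the crossing relation (22), and the nodal counts (24) and (26).

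For two-spin operators we obtained a determinant whose order is independent of the filling, and a Toeplitz form on the homogeneous ring. We have not found a scalar Hankel form for two-spin operators in a general inhomogeneous chain.

## Appendix A: Derivation of Eq. (14)

Consider the determinant of order $2n+1$

$$V=\det\big[\,x_cE_c^k\ (0\le k\le n)\ \big|\ y_cE_c^k\ (0\le k<n)\,\big].$$

We first relate $V$ to Eq. (13), by an identity of the type given in Ref. [13]. Treat $x_c$, $y_c$, and $E_c$ as independent variables, with the $E_b$ distinct and the $y_b$ nonzero. The general case follows by continuity.

Let $\ell_b(x)=\Pi_\chi(x)/[(x-E_b)\Pi_\chi'(E_b)]$ be the Lagrange polynomials. Replace the monomials in the first block of $V$ by $\Pi_\chi,\ell_1,\dots,\ell_n$, and those in the second block by $\ell_1,\dots,\ell_n$. This multiplies $V$ by $(-1)^n\Delta(\chi)^{-2}$.

Row $b$ now has only the two entries $x_b$ and $y_b$, in the two columns labeled by $\ell_b$. Taking the Schur complement of the block $\operatorname{diag}(y_b)$, we get

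$$(-1)^n\Delta(\chi)^{-2}\,V=\det\big[\,x_a\Pi_\chi(E_a)\ \big|\ (x_ay_b-y_ax_b)\,\ell_b(E_a)\,\big].$$

The rows give the factor $\prod_a\Pi_\chi(E_a)=\Omega$. The columns give $\prod_b\Pi_\chi'(E_b)^{-1}=(-1)^{n(n-1)/2}\Delta(\chi)^{-2}$. Therefore

$$\det\Big[\,x_a\,\Big|\,\frac{x_ay_b-y_ax_b}{E_a-E_b}\,\Big]=(-1)^{n(n+1)/2}\,\frac V\Omega .\tag{A1}$$

Next we use Eq. (2). The entry $E_c^kx_c$ is a combination of $f_c(j-k),\dots,f_c(j+k)$ with coefficients independent of $c$. The coefficient of $f_c(j+k)$ is $(-1)^kt_j\cdots t_{j+k-1}$. Likewise, $E_c^ky_c$ is a combination of $f_c(j-1-k),\dots,f_c(j-1+k)$, and the coefficient of $f_c(j-1-k)$ is $(-1)^kt_{j-1}\cdots t_{j-1-k}$.

In the order $x,y,Ex,Ey,\dots$, each column brings in exactly one new site, so the transformation is triangular. The signs of these coefficients multiply to $(-1)^n$. Putting the sites in increasing order gives a further $(-1)^{n(n-1)/2}$. Hence

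$$V=(-1)^{n(n+1)/2}\prod_{s=1}^n(t_{j-s}t_{j+s-1})^{n+1-s}\,W_j .$$

Together with Eqs. (13) and (A1), this gives Eq. (14).

## Appendix B: Derivation of Eq. (17)

The argument is a form of the Christoffel–Uvarov formula [12]. Since $p_l(\mathsf h)\delta_1=\delta_{l+1}$, we have $\mathcal M[p_lp_{l'}]=\delta_{ll'}$. For each $c$, define

$$\Lambda_c[q]=f_c(1)\,q(E_c)+t_Nf_c(0)\,\mathcal M\Big[\frac{q(x)-q(E_c)}{x-E_c}\Big].\tag{B1}$$

Then $\Lambda_c[p_0]=f_c(1)$ and $\Lambda_c[(x-E_c)p_l]=t_Nf_c(0)\,\delta_{l0}$. Applying $\Lambda_c$ to the recurrence of the $p_l$ reproduces Eq. (2). Hence $\Lambda_c[p_l]=f_c(l+1)$ for all $l\ge0$.

For $c\in Z_0$, $\Lambda_c$ is evaluation at $E_c$ multiplied by $f_c(1)$. Equation (16) gives

$$\mathcal M[\Pi_{Z_0}q]=\mathcal L[\Pi_{Z_1}q],\qquad \Lambda_c[\Pi_{Z_0}q]=t_Nf_c(0)\,\mathcal L\Big[\frac{\Pi_{Z_1}}{x-E_c}\,q\Big]\quad(c\in Z_1).\tag{B2}$$

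The second relation follows from two identities, valid for any polynomial $q$:

$$[z^{-1}]\frac{q(z)R(z)}{z-E}=q(E)R(E),\qquad [z^{-1}]\frac{q(z)M(z)}{z-E}=\mathcal M\Big[\frac{q(x)-q(E)}{x-E}\Big].$$

Put $i=j-n-1\ge0$. Form the square matrix whose rows are the functionals $\mathcal M[p_0\,\cdot\,],\dots,\mathcal M[p_{i-1}\,\cdot\,]$, followed by the $\Lambda_c$ in the order $(Z_0,Z_1)$. Its columns are labeled by $p_0,\dots,p_{i+2n}$. By orthonormality it is block triangular, with determinant $\epsilon'W_j$. We evaluate it again in four steps.

1. Replace the $p_l$ in the rows by monomials. Replace those in the columns by $1,\dots,x^{|Z_0|-1}$ and $x^k\Pi_{Z_0}$ with $0\le k<i+\zeta$. This extracts the factor $(-1)^{i+n}\big/\big(\prod_{l<i}\tau_l\prod_{l\le i+2n}\tau_l\big)$.

2. Move the $2n+1$ rows $\Lambda_c$ to the top. This gives $(-1)^i$.

3. The rows of $Z_0$ vanish on multiples of $\Pi_{Z_0}$. They split off the factor $\Delta(Z_0)\prod_{c\in Z_0}f_c(1)$.

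4. By Eq. (B2), the remaining block is $\prod_{c\in Z_1}t_Nf_c(0)$ times the determinant of $\mathcal L[\varpi\,x^k]$. Here $\varpi$ runs over the polynomials $\Pi_{Z_1}/(x-E_c)$, followed by $\Pi_{Z_1},\dots,x^{i-1}\Pi_{Z_1}$. Their coefficient matrix has determinant $(-1)^{\zeta(\zeta-1)/2}\Delta(Z_1)$. This factor multiplies $\mathcal H_{i+\zeta}[\mathcal L]$.

Finally, comparing the exponents of each $t_l$ shows that

$$\prod_{l<i}\tau_l\prod_{l\le i+2n}\tau_l=\kappa_j\prod_{s=1}^n(t_{j-s}t_{j+s-1})^{n+1-s}.$$

Substitution into Eq. (14) gives Eqs. (17) and (18).

## Appendix C: Computation of all Hankel minors

We first recall how the minors follow from a continued fraction (see, e.g., Ref. [18]). Write

$$\mathcal F(z)=\sum_{i\ge0}\mathcal L[x^i]\,z^{-i-1}=\cfrac1{a_1(z)-\cfrac1{a_2(z)-\cdots}} .$$

Here $a_i$ is a polynomial of degree $d_i\ge1$ with leading coefficient $\alpha_i$. The fraction terminates exactly when $\mathcal F$ is rational. Put $m_i=d_1+\dots+d_i$ and $m_0=0$.

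The convergents $P_i/Q_i$ satisfy $Q_{i-1}\mathcal F-P_{i-1}=Q_i^{-1}[1+O(1/z)]$, and $Q_i$ has degree $m_i$ and leading coefficient $\alpha_1\cdots\alpha_i$. Thus $\mathcal L[x^kQ_{i-1}]$ vanishes for $k<m_i-1$ and equals $(\alpha_1\cdots\alpha_i)^{-1}$ for $k=m_i-1$.

In the monic basis $x^kQ_{i-1}/(\alpha_1\cdots\alpha_{i-1})$, with $0\le k<d_i$, the Hankel form is therefore block diagonal. Each block vanishes above its antidiagonal and is constant on it. It follows that $\mathcal H_m=0$ unless $m$ is one of the $m_i$, and that

$$\mathcal H_{m_i}=(-1)^{d_i(d_i-1)/2}\,\big(\alpha_1^2\cdots\alpha_{i-1}^2\,\alpha_i\big)^{-d_i}\,\mathcal H_{m_{i-1}} .\tag{C1}$$

In particular, $\mathcal F$ is rational if and only if only finitely many minors are nonzero, as used in Sec. IV B.

We use the following standard bounds for polynomials of degree $O(N)$ over $\mathbb C$ [14]. Multiplication and series division take $O(N\log N)$ operations. Product trees, multipoint evaluation, interpolation, and the computation of all quotients in the Euclidean algorithm take $O(N\log^2N)$ operations.

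For the open chain, multipoint evaluation of $\Pi_D$ gives the weights $\nu_k$. Summing $\mathcal F=\sum_k\nu_k/(z-E_k)$ along a binary tree gives $\mathcal F$ as a ratio of polynomials. The Euclidean quotients are the $a_i$ up to alternating signs, and Eq. (C1) gives all the minors.

For the ring, we need minors of order at most $3N$, hence only $O(N)$ terms of $M(z)$. These are reproduced by the resolvent of a leading block of $\mathsf h$ of order $O(N)$. That resolvent entry is a ratio of characteristic polynomials, which a product tree of $2\times2$ transfer matrices provides. Interpolation gives $R$, and series arithmetic gives the first $6N$ moments from Eq. (16). The truncated series is a rational function with the same minors up to order $3N$, and we apply the Euclidean algorithm to it.

The prefactors fit within the same bound. We have $\Omega=\prod_a\Pi_\chi(E_a)$ and $\kappa_{j+1}=\kappa_j\tau_{j-1}\tau_j$, while each Vandermonde product follows from $\Delta(K)^2=\prod_{k\in K}|\Pi_K'(E_k)|$ by one square root. The signs require only sorting and counting.

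## Appendix D: Nodal count on the ring

Let $\Pi=\Pi_{Z_0}\Pi_{Z_1}$. Its roots are band edges, so it has a constant sign inside each band. It is negative inside the $i$th band exactly when an odd number of labels satisfy $\beta_c\ge i$. The number of such bands is the integer $\mathcal N$ of Eq. (26).

We now compute $\iota_m$ for the Hankel form $q\mapsto\mathcal L[q^2]$, with $m=\Theta N+\zeta$ and a large integer $\Theta$. The chain and the states are fixed, and $O(1)$ means bounded as $\Theta\to\infty$.

Restrict the form to $q=\Pi_{Z_1}\tilde q$, a subspace of codimension $\zeta$. By Eq. (B2), it becomes $\mathcal M[\Pi\tilde q^{\,2}]$. In the basis $p_l$, this is the leading block of $\Pi(\mathsf h)$ of order $\Theta N$.

Let $\mathsf h_\Theta$ be the one-particle matrix on $\Theta N$ sites with periodic boundary conditions. The block above differs from $\Pi(\mathsf h_\Theta)$ only in $O(1)$ rows near the two ends. By Floquet theory [17], $\mathsf h_\Theta$ has $\Theta+O(1)$ eigenvalues inside each band, $O(1)$ at the band edges, and no others.

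A restriction of bounded codimension, or a perturbation of bounded rank, changes the number of negative eigenvalues by $O(1)$. Hence

$$\iota_{\Theta N+\zeta}=\Theta\,\mathcal N+O(1).\tag{D1}$$

By Eq. (17), and since $F_j$ is periodic and not identically zero, the minors up to this order have $\Theta\mathcal S+O(1)$ sign changes. The interlacing argument of Sec. IV C gives $\mathcal S\le\mathcal N$ as $\Theta\to\infty$. If no $F_j$ vanishes, then $\mathcal H_m\ne0$ for all $m\ge\zeta$, and the same argument gives $\mathcal S=\mathcal N$.

It remains to show that, for almost every ring, no $F_j$ vanishes. Suppose that a level $E$ is doubly degenerate. One of its orbitals, $\varphi$, can be chosen to vanish at site $N$. Then $E$ and $\varphi$ are a simple eigenvalue and its eigenvector for the open chain on the sites $1,\dots,N-1$. Equation (2) for $\varphi$ at site $N$ fixes $t_N=\mp t_{N-1}\varphi(N-1)/\varphi(1)$.

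A second orbital with $f(N)=1$ is determined on the other sites up to a multiple of $\varphi$. Equation (2) for it at site $N$ then fixes $v_N$. So $t_N$ and $v_N$ are analytic functions of the remaining parameters, with finitely many choices of branch.

The rings with a degenerate level thus form a closed subset of finitely many submanifolds of codimension two. The complement of this set is connected and has full measure. On it, with the levels labeled by their order, each $F_j^2$ is real analytic.

By Sec. IV B, these $N$ functions do not all vanish identically. A cyclic relabeling of the sites permutes them transitively, so none of them vanishes identically. Their zero sets therefore have measure zero.
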